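\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tfr}{t_{\rm frag}}
\newcommand{\cell}{c_{\rm ell}}
\newcommand{\dtv}{\mathbf d_k}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Binomial Splitting beyond finite dimensions]{Mixing of the Binomial Splitting process\\ beyond finite-dimensional geometries}
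\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Binomial Splitting process is the particle system dual to the Averaging process. Quattropani and Sau proved that, with $k\to\infty$ particles on $n$ sites, it has a total variation cutoff at time $\frac12\trel\log k$, provided that $k=O(n^2)$ and that the graph satisfies Nash inequalities of bounded dimension. We prove cutoff, and locate it, on two large classes of graphs with no assumption of dimension or symmetry. The first is defined by a weak bound on return probabilities and, for $k\ge n$, contains every unweighted graph with $\trel\gg(\log k)^2$. There the cutoff occurs, within a window $O(\trel)$, when the $\chi^2$-distance of a single particle equals $1/k$. The second contains spectral expanders whose nontrivial eigenvalues vanish asymptotically, and all regular graphs of degree $\gg(nk)^{1/4}$. There a second obstruction to mixing appears, the largest fragment of the Averaging process, and the cutoff occurs when both obstructions have disappeared. On the complete graph, for $n\le k\le n^3$, mixing takes $1.93\ldots$ times as long as for independent particles.
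\end{abstract}

\maketitle

\section{Introduction}

In the Averaging process \cite{AL}, a unit of mass is distributed over the vertices of a graph, and the two endpoints of an edge level their masses whenever the Poisson clock of that edge rings. In the Binomial Splitting process, introduced by Quattropani and Sau \cite{QS}, the mass is replaced by $k$ particles, and each particle sitting on the ringing edge picks an endpoint at random. Every particle performs a random walk, and at equilibrium the particles are independent. They interact only because they use the same clocks. The basic question is whether, and when, this synchronization affects the approach to equilibrium.

On graphs that are finite-dimensional in the sense of Nash inequalities, it does not. It is shown in \cite{QS} that the relaxation time $\trel$ is independent of $k$ on every graph, and that on finite-dimensional graphs the total variation distance has a cutoff at $\frac12\trel\log k$ if $k\to\infty$ and $k=O(n^2)$. On the discrete torus, Sau \cite{Sau} extended the cutoff to exponentially many particles, with a larger window. These proofs use that the density of one particle is bounded after a time $O(\trel)$. This fails on the hypercube, on expanders and on many irregular graphs. Pymar and Rivera \cite{PR} bounded the mixing time of the related beta-binomial splitting process on arbitrary graphs, and noted that their method does not obviously extend to the present model.

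For the Averaging process itself, cutoff is known on several high-dimensional graphs: the complete graph \cite{CDSZ}, the hypercube and complete bipartite graphs \cite{CQS1}, and random regular graphs \cite{CQS2,YZ}. These results concern the time at which the distance to equilibrium becomes small, whereas polynomially many particles can detect polynomially small deviations. For the exclusion process, cutoff in dimension higher than one was established only recently, on tori and under heat kernel conditions \cite{Chen,HKS,SHK}. High-dimensional geometries such as expanders and the hypercube are explicitly left open in \cite{HKS}.

In this paper we determine the cutoff time of the Binomial Splitting process far outside the finite-dimensional setting, and show that the answer to the question above depends on the geometry. We first replace the Nash inequalities by the requirement that the return probabilities at times of order $\trel$ be within $o(1/\log k)$ of their equilibrium values, rather than within $O(1/n)$. Under this condition synchronization is irrelevant, up to a window $O(\trel)$. We then treat a class of high-dimensional graphs, including many on which a particle makes only boundedly many jumps in a time $\trel$. Here a few pieces of the initial mass happen to be split unusually rarely. They can remain visible in the particle configuration well after independent particles would have mixed, and their size decays at the extremal speed of a branching random walk. We show that these pieces and the one-particle profile are the only two obstructions. In particular, the fluctuations that dominate the $L^2$-norm of the Averaging process can be statistically invisible, so that the $L^2$ bound of \cite{QS} is not sharp.

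\section{Models \& main results}\label{sec:results}

Let $G=(V,E,(c_{xy})_{xy\in E})$ be a connected weighted graph with $|V|=n$, and let $\pi$ be a probability measure on $V$ with full support. Set $\pi_*=\max_x\pi(x)$. We write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle_\pi$ for the norms and inner product of $L^p(\pi)$, and $|\cdot|_p$ and $\langle\cdot,\cdot\rangle$ for those of the counting measure. Each edge $xy$ carries an independent Poisson clock of rate $c_{xy}$.

\subsection{Binomial Splitting and Averaging processes}

When the edge $xy$ rings in the \emph{Binomial Splitting process}, each particle in $\{x,y\}$ independently moves to $x$ with probability $\pi(x)/(\pi(x)+\pi(y))$, and to $y$ otherwise. The vector $\xi_t$ of occupation numbers of $k$ particles is a Markov chain, reversible with respect to $\mu_{k,\pi}=\mathrm{Multinomial}(k,\pi)$. We study
\[
\dtv(t)=\max_{\xi}\big\|\P_\xi(\xi_t\in\cdot)-\mu_{k,\pi}\big\|_{\rm TV}.
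\]
Our upper bounds are proved for labeled particles, so the results hold for the labeled system as well.

When $xy$ rings in the \emph{Averaging process} $(\eta_t)_{t\ge0}$, which takes values in the probability measures on $V$, the mass $\eta(x)+\eta(y)$ is shared between $x$ and $y$ proportionally to $\pi$. We set
\[
u_t=\frac{\eta_t}{\pi}-1,\qquad a_\eta(t)=\E_\eta\|u_t\|_2^2,\qquad a(t)=\sup_\eta a_\eta(t)=\max_x a_{\delta_x}(t).
\]

Let $P_t=e^{-tL}$ be the semigroup of a single particle, $p_t(x,y)$ its kernel, and $\lambda=1/\trel$ its spectral gap. Put $h_t^x=p_t(x,\cdot)/\pi$ and
\[
H(t)=\max_x\|h_t^x-1\|_2^2=\max_x\frac{p_{2t}(x,x)}{\pi(x)}-1 .
\]
Our first time scale $t_k$ is defined by
\begin{equation}\label{eq:tk}
H(t_k)=1/k .
\end{equation}
It is the time at which the worst-case $\chi^2$-distance $(1+H(t))^k-1$ of $k$ independent labeled particles becomes of order one.

To define the second time scale, let
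\begin{equation}\label{eq:gamma}
\varphi(\theta)=1-2^{1-\theta},\qquad \gamma=\max_{\theta\ge1}\frac{\varphi(\theta)}{\theta}=0.2588\ldots,\qquad \tfr=\frac{\log(nk)}{2\gamma}.
\end{equation}
The maximum is attained at the solution $\theta_*=2.42\ldots$ of $2^{\theta-1}=1+\theta\log2$, and $\varphi'(\theta_*)=\gamma$. If every fragment of a unit mass is halved at rate one, then the largest fragment at time $t$ has size $e^{-(\gamma+o(1))t}$; see \cite{Big,Ber}. This explains the constant, but will not be used.

\subsection{Asymptotic framework and examples}\label{sec:framework}

We consider sequences of graphs with $n\to\infty$, and $k=k_n\to\infty$. The dependence on $n$ is omitted, and ``with high probability'' means with probability $1-o(1)$.

\begin{assumption}[Small return probabilities]\label{ass:A}
The ratios $\pi(x)/\pi(y)$ are bounded by a constant $\cell$. Moreover, $H(\trel)=O(k)$, and
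\begin{equation}\label{eq:A}
\frac{H(\eps\trel)}{n}\,\log k\longrightarrow0\qquad\text{for every }\eps>0 .
\end{equation}
\end{assumption}

Since $H\le\cell n$, the condition $H(\trel)=O(k)$ is automatic when $k\ge n$. Assumption~\ref{ass:A} holds in the following cases.
\begin{itemize}
\item \emph{Any connected graph} with unit conductances and uniform $\pi$, if $k\ge n$ and $\trel\gg(\log k)^2$. Indeed, let $f=P_t\delta_x-\pi$, and follow a path from a maximum point of $|f|$ until $f$ has changed by $|f|_\infty/2$. Cauchy--Schwarz gives the standard bound $|f|_\infty^3\le8|f|_1\sum_{yz\in E}(f(y)-f(z))^2$. As $|f|_1\le2$, we get $\frac{d}{dt}|f|_2^2\le-|f|_2^6/128$, and hence $H(t)/n\le8/\sqrt t$.
\item \emph{The hypercube} $\{0,1\}^d$, if $n^{1/5}\le k\le n^{O(1)}$. Here $H(t)=(1+e^{-2t/\trel})^d-1$, so $t_k=\frac12\trel\log(dk)+o(\trel)$.
\item \emph{The finite-dimensional geometries} of \cite{QS}, if $\log k=o(n)$. The Nash inequalities give $H(\eps\trel)=O(1)$ for each $\eps>0$, so $t_k=\frac12\trel\log k+O(\trel)$.
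\end{itemize}

In the second class of graphs, time is normalized so that every site is updated at rate one.

\begin{assumption}[High-dimensional geometries]\label{ass:B}
The measure $\pi$ is uniform, $k\ge n$, and the symmetric matrix $Q=(c_{xy})$, with zero entries off $E$, is stochastic. For some sequence $\sigma=\sigma_n\to0$, the spectral projection $\Pi$ of $Q$ onto the eigenvalues of modulus larger than $\sigma$ satisfies
\[
\max_x\Pi(x,x)\le(nk)^{-1/4}.
\]
\end{assumption}

Since $\Pi(x,x)\ge1/n$, this forces $k\le n^3$. Assumption~\ref{ass:B} holds in the following cases.
\begin{itemize}
\item \emph{Strong spectral expanders}, meaning that all nontrivial eigenvalues of $Q$ tend to zero uniformly, if $n\le k\le n^3$. Examples are complete graphs and non-bipartite Ramanujan graphs of diverging degree. Here $\Pi(x,x)=1/n$ and $t_k=(1+o(1))\log(nk)$.
\item \emph{Any connected $d$-regular graph} with $c_{xy}=1/d$, if $k\ge n$ and $d\gg(nk)^{1/4}$. Indeed, $\sigma^2\Pi(x,x)\le Q^2(x,x)=1/d$. No expansion is required.
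\end{itemize}

\subsection{Mixing of the Binomial Splitting}\label{sec:res-bin}

\begin{theorem}[Cutoff at the one-particle time]\label{th:A}
Under Assumption~\ref{ass:A}, there is a constant $C$ such that, for every $s\ge0$,
\[
\limsup_{n\to\infty}\dtv(t_k+s\trel)\le Ce^{-s},\qquad
\liminf_{n\to\infty}\dtv(t_k-s\trel)\ge1-Ce^{-s}.
\]
\end{theorem}

By the third example after Assumption~\ref{ass:A}, this contains the cutoff theorem of \cite{QS}, with the same window.

\begin{theorem}[Cutoff in high dimension]\label{th:B}
Under Assumption~\ref{ass:B}, let $T=\max\{t_k,\tfr\}$. Then, for every $\delta\in(0,1)$,
\[
\dtv\big((1+\delta)T\big)\longrightarrow0,\qquad \dtv\big((1-\delta)T\big)\longrightarrow1 .
\]
\end{theorem}

The examples of Section~\ref{sec:framework} give the following statements.

\begin{corollary}
Let $\pi$ be uniform and $k\ge n$. The Binomial Splitting process has a cutoff on every sequence of connected graphs with unit conductances and $\trel\gg(\log k)^2$, and on every sequence of connected regular graphs of degree $\gg(nk)^{1/4}$. On strong spectral expanders with $k\le n^3$, it has a cutoff at
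\[
\tfr=(1.93\ldots)\log(nk).
\]
\end{corollary}

On the complete graph, this time lies strictly between the time $t_k\sim\log(nk)$ of independent particles and the time $2\log(nk)$ at which the bound $\dtv(t)\le\sqrt{ek\,a(t)}$ of \cite{QS} becomes effective.

\begin{remark}[A transition between the two mechanisms]
Split $V$ into two halves, and let the rates be constant within the halves and constant between them, tuned so that $\lambda\in(0,1/2)$ is fixed. Then $\Pi$ has rank two, and for $k=n$ Theorem~\ref{th:B} gives a cutoff at $\max\{1/(2\lambda),1/\gamma\}\log n$. Synchronization delays mixing at first order exactly when $\lambda>\gamma/2$.
\end{remark}

\begin{remark}[What is not covered]
We do not obtain a cutoff criterion for all graphs. In particular, expanders of bounded degree satisfy neither assumption, and Theorem~\ref{th:B} does not address $k<n$ or $k>n^3$.
\end{remark}

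\subsection{Mixing of the Averaging}\label{sec:res-avg}

The two theorems rest on estimates for the Averaging process at fine scales. Under the first assumption, the randomness of the clocks changes the mean square distance to equilibrium by at most a constant factor.

\begin{theorem}[$L^2$-distance]\label{th:avgA}
Under Assumption~\ref{ass:A}, there is a constant $C$ such that, for each fixed $s\in\R$ and all large $n$,
\[
H(t)\le a(t)\le CH(t),\qquad t=t_k+s\trel .
\]
\end{theorem}

Under the second assumption, the uniform distance is governed by fragmentation whenever a single particle mixes fast enough.

\begin{theorem}[Uniform distance]\label{th:avgB}
Under Assumption~\ref{ass:B}, suppose that $t_k\le\tfr$. For every $\eps>0$ and every sequence of times $t\le\tfr$,
\[
\sup_\eta\P_\eta\big(|\eta_t-\pi|_\infty\ge n^{\eps}e^{-\gamma t}\big)\longrightarrow0,\qquad
\sup_\eta\P_\eta\big(|\eta_t-\pi|_\infty\ge n^{-\eps}e^{-\gamma t}\big)\longrightarrow1 .
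\]
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:tools} collects relations valid on every graph. The results on the Averaging process are proved in Section~\ref{sec:proof-avg}, and those on the Binomial Splitting process in Section~\ref{sec:proof-bin}. The letters $C$ and $c$ denote positive constants, independent of $n$, which may change from line to line.

\section{Martingale and conditional independence relations}\label{sec:tools}

By the spectral theorem, $H$ is a maximum of positive combinations of exponentials $e^{-2\lambda_jt}$ with $\lambda_j\ge\lambda$. Hence it is decreasing and log-convex, and
\begin{equation}\label{eq:H}
H(t+s)\le e^{-2\lambda s}H(t),\qquad H(t)\ge e^{-2\lambda t},\qquad \|P_tf\|_\infty^2\le H(t)\|f\|_2^2\quad\text{if }\langle f,1\rangle_\pi=0 .
\end{equation}
The second bound follows by averaging over $x\sim\pi$. It gives $2\lambda t_k\ge\log k$.

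For $e=xy$, let $q_e$ be the orthogonal projection of $L^2(\pi)$ onto the span of $\ind_x/\pi(x)-\ind_y/\pi(y)$. A ring of $e$ maps $u$ to $u-q_eu$, and $L=\sum_ec_eq_e$. Consequently
\begin{equation}\label{eq:energy}
-a_\eta'(t)=\sum_ec_e\,\E_\eta\|q_eu_t\|_2^2=\E_\eta\langle u_t,Lu_t\rangle_\pi .
\end{equation}
Given the clocks, $u_t$ is linear in $u_0$. Jensen's inequality therefore yields
\begin{equation}\label{eq:jensen}
a_\eta(t)\le a(t+\rho)\qquad\text{if }\eta=p_\rho(x,\cdot).
\end{equation}

\begin{lemma}[Variance bounds]\label{le:mart}
For every function $f$ and every linear operator $A$ on $L^2(\pi)$,
\begin{align}
\Var_\eta\langle f,u_t\rangle_\pi&\le2\pi_*\int_0^t\|P_{t-s}f\|_\infty^2\,(-a_\eta'(s))\,ds,\label{eq:var}\\
\E_\eta\|Au_t\|_2^2&\le\|AP_tu_0\|_2^2+\int_0^t\max_e\|AP_{t-s}q_e\|_{2\to2}^2\,(-a_\eta'(s))\,ds.\label{eq:duhamel}
\end{align}
Moreover, $\|P_rq_e\|_{2\to2}^2\le\min\{1,2\pi_*H(r)\}$.
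\end{lemma}

\begin{proof}
The process $(P_{t-s}u_s)_{s\le t}$ is a martingale which jumps by $-P_{t-s}q_eu_{s-}$ at rate $c_e$. Compute its quadratic variation, and use \eqref{eq:energy} and $\|q_eg\|_2^2\le2\pi_*\|g\|_\infty^2$. For the last claim, pass to the adjoint $q_eP_r$, which annihilates constants, and use \eqref{eq:H}.
\end{proof}

Given the clocks, the particles are independent, and a particle with initial law $\eta$ has law $\eta_t$ at time $t$. This is the pathwise form of the multinomial intertwining of \cite{QS}. Start labeled particles from $x_1,\dots,x_k$, and let $u^1,\dots,u^k$ correspond to the Averaging processes started from $\delta_{x_1},\dots,\delta_{x_k}$ and driven by the same clocks. The conditional density of the particles with respect to $\pi^{\otimes k}$ is $\ell=\bigotimes_j(1+u^j_t)$. If primes denote a second realization of the clocks, then
\begin{equation}\label{eq:overlap}
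\int\ell\,\ell'\,d\pi^{\otimes k}=\prod_{j=1}^k\big(1+\langle u_t^j,u_t'^j\rangle_\pi\big)\le e^{\mathcal O},\qquad \mathcal O=\sum_{j=1}^k\langle u_t^j,u_t'^j\rangle_\pi .
\end{equation}
Taking $\ell'=\ell$ and using $\min\{1,e^z-1\}\le ez$, we recover the bound of \cite{QS}:
\begin{equation}\label{eq:L2bound}
\dtv(t)\le\sqrt{ek\,a(t)} .
\end{equation}
We will also need a bound that averages over the clocks before taking the distance. It is the usual truncated second moment method; see \cite{MP} for the use of two independent copies in mixing problems.

\begin{lemma}[Two copies]\label{le:second}
Let $\cG$ be an event for the clocks and $\eps\in(0,1)$. Suppose that $\P(\cG)\ge1-\eps$ and that $\E[\ind_{\cG}\ind_{\cG'}e^{\mathcal O}]\le1+\eps$ for two independent realizations. Then the law of the labeled particles at time $t$ is within $2\sqrt\eps$ of $\pi^{\otimes k}$ in total variation. The same holds conditionally on the clocks up to a fixed time.
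\end{lemma}

\begin{proof}
The function $f=\E[\ell\ind_\cG]$ is within $\eps$ of the density $\E\ell$ in $L^1(\pi^{\otimes k})$. By \eqref{eq:overlap}, $\int(f-1)^2\,d\pi^{\otimes k}\le(1+\eps)-2(1-\eps)+1=3\eps$.
\end{proof}

For lower bounds we use a linear statistic, as in Wilson's method \cite{Wil}.

\begin{lemma}[Linear statistics]\label{le:linear}
Let $\eta$ be a probability measure, $g=P_t(\eta/\pi-1)$, and $f$ a function with $\langle f,1\rangle_\pi=0$ and $\langle f,g\rangle_\pi>0$. Then
\[
1-\dtv(t)\le\frac{4}{\langle f,g\rangle_\pi^2}\Big(\Var_\eta\langle f,u_t\rangle_\pi+\frac{2+\|g\|_\infty}{k}\,\|f\|_2^2\Big).
\]
\end{lemma}

\begin{proof}
Consider $k^{-1}\sum_xf(x)\xi(x)$. At equilibrium it has mean zero and variance $\|f\|_2^2/k$. If the particles start independently from $\eta$, then at time $t$ it has mean $\langle f,g\rangle_\pi$. By conditioning on the clocks, its variance is at most $\Var_\eta\langle f,u_t\rangle_\pi+\langle f^2,1+g\rangle_\pi/k$. Apply Chebyshev's inequality under both laws.
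\end{proof}

\section{Proofs from Section \ref{sec:res-avg}}\label{sec:proof-avg}

\subsection{A renewal inequality and the proof of Theorem \ref{th:avgA}}\label{sec:renewal}

In this subsection Assumption~\ref{ass:A} is in force, and we rescale time so that $\trel=1$. Put $K=H(1)=O(k)$. By \eqref{eq:H}, $\frac12\log k\le t_k\le\log k+O(1)$. We compare $a$ with
\[
F(t)=\max\{H(t),\,Ke^{-5(t-1)}\}.
\]
This function is decreasing and log-convex, and $F(1)=K$. Since the slopes of $\log F$ increase and $F(t)\ge F(1)e^{-5(t-1)}$,
\begin{equation}\label{eq:slope}
F(r)\le e^{5(t-r)}F(t),\qquad 1\le r\le t .
\end{equation}
Also $Ke^{-5t_k}=O(k^{-3/2})$, so $F(t_k)=1/k$ for large $n$. Together with \eqref{eq:slope}, this shows that
\begin{equation}\label{eq:FH}
F(t_k+s)=H(t_k+s)\qquad\text{for fixed $s\in\R$ and large $n$}.
\end{equation}

\begin{proposition}\label{pr:renewal}
Let $s_0=1+4\cell$. For large $n$, we have $a(t)\le CF(t)$ for all $t\in[s_0,2t_k]$.
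\end{proposition}

\begin{proof}
\emph{Step 1: the renewal inequality.} Let $R\ge0$ be a random variable with tail
\[
\P(R>r)=\kappa(r):=\min\{1,2\pi_*H(r)\}.
\]
For $0\le r\le t$, Fubini's theorem gives
\[
\int_{r}^t\kappa(t-s)(-a_\eta'(s))\,ds=\E\,a_\eta\big((t-R)\vee r\big)-a_\eta(t).
\]
The same integral over $[0,r]$ is at most $H(0)\kappa(t-r)\le2\cell H(t-r)$. Thus \eqref{eq:duhamel}, with $A$ the identity and $\eta=\delta_x$, implies
\begin{equation}\label{eq:renewal}
2a(t)\le CH(t-r)+\E\,a\big((t-R)\vee r\big),\qquad0\le r\le t .
\end{equation}
The factor $2$ on the left is what makes the next two steps work.

\emph{Step 2: short times.} Write $B=H(0)=a(0)$ and $K=Be^{-\beta}$, and let $b=\beta/s_0$. By log-convexity, $H(r)\le Be^{-\beta r}$ for $r\le1$. Hence $H(t)\le K+Be^{-bt}$ for all $t$, and
\[
\E\,e^{b(R\wedge1)}=1+b\int_0^1e^{br}\kappa(r)\,dr\le1+\frac{2\cell b}{\beta-b}=\frac32 .
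\]
Let $A_0=\sup_{t\ge0}a(t)/(K+Be^{-bt})$, which is finite. Use \eqref{eq:renewal} with $r=0$. The event $\{R>1\}$ contributes at most $B\kappa(1)\le2\cell K$, so $2A_0\le C+\frac32A_0$. Therefore $A_0\le C$, and
\begin{equation}\label{eq:short}
a(s_0)\le CK .
\end{equation}

\emph{Step 3: longer times.} Let $A_1$ be the supremum of $a/F$ on $[s_0,2t_k]$. On $[s_0,s_0+2]$ the ratio is bounded, by \eqref{eq:short} and \eqref{eq:slope}. For larger $t$, use \eqref{eq:renewal} with $r=s_0$, and let $\eps=1/20$. By \eqref{eq:slope}, both the term $CH(t-s_0)$ and the contribution of $\{R>t-s_0\}$ are at most $CF(t)$. The event $\{R\le\eps\}$ contributes at most $A_1e^{1/4}F(t)$. For $j\ge1$ with $j\eps\le t-s_0$, the event $\{j\eps<R\le(j+1)\eps\}$ contributes at most
\[
CA_1\pi_*F(j\eps)F(t-j\eps)\le CA_1\pi_*F(\eps)F(t-\eps)\le CA_1\pi_*H(\eps)F(t),
\]
where the first inequality is log-convexity. There are $O(\log k)$ such values of $j$. By \eqref{eq:A},
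\[
2A_1\le C+\big(e^{1/4}+o(1)\big)A_1 ,
\]
and so $A_1\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:avgA}]
The lower bound is Jensen's inequality, because $\E_{\delta_x}u_t=h_t^x-1$. The upper bound follows from Proposition~\ref{pr:renewal} and \eqref{eq:FH}.
\end{proof}

\subsection{Second moments in high dimension}\label{sec:second}

For the rest of this section Assumption~\ref{ass:B} is in force. It is convenient to use the counting measure. Set
\[
N=nk,\qquad m=N^{-1/4},\qquad v_t=\eta_t-\pi,\qquad \bar a_\eta(t)=\E_\eta|v_t|_2^2=\frac{a_\eta(t)}n,\qquad \bar a=\frac an .
\]
Then $n^2\le N\le n^4$ and $k\ge\sqrt N$. We write $X\preceq Y$ if, for each $\eps>0$, we have $X\le N^\eps Y$ for all large $n$, uniformly in the indicated parameters.

The entries of $Q^j\Pi$ have modulus at most $m$. Hence
\begin{equation}\label{eq:Qj}
\langle Q^jf,g\rangle\le\sigma^j|f|_2|g|_2+m|f|_1|g|_1,\qquad j\ge0 .
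\end{equation}
Interpolating between $|\Pi f|_2\le\sqrt m\,|f|_1$ and $|\Pi f|_2\le|f|_2$, we also get
\begin{equation}\label{eq:RT}
\langle Qf,f\rangle\le\sigma|f|_2^2+m^{2/p-1}|f|_p^2,\qquad1\le p\le2 .
\end{equation}
Define
\[
D(t)=\max_x|P_t(\delta_x-\pi)|_2^2=\frac{H(t)}n,\qquad D_\Pi(t)=\max_x|\Pi P_t(\delta_x-\pi)|_2^2 .
\]
Since $L=(I-Q)/2$,
\begin{equation}\label{eq:D}
D_\Pi(t)\le D(t)\le D_\Pi(t)+e^{-(1-\sigma)t}.
\end{equation}
Both functions are log-convex, with $D(0)\le1$ and $D_\Pi(0)\le m$. Thus, if $D(t)\le e^{-2\beta t}$, then
\begin{equation}\label{eq:interp}
D(r)\le e^{-2\beta r},\qquad D_\Pi(r)\le m^{1-r/t}e^{-2\beta r},\qquad0\le r\le t .
\end{equation}

\begin{lemma}\label{le:l2}
Let $t=O(\log^3n)$ and $\beta=\beta_n\in(0,1/4]$ satisfy $\beta t=O(\log n)$ and $D(t)\le e^{-2\beta t}$. Then $\bar a(s)\preceq e^{-2\beta s}$ for $s\in[0,t]$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. Replacing $\beta$ by $\min\{\beta,1/4-\eps\}$ costs a factor $N^{O(\eps)}$, so we may assume $\beta\le1/4-\eps$. Start from $\eta=\delta_x$ and put $b(s)=\E|\Pi v_s|_2^2$. By \eqref{eq:energy},
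\[
-\bar a_\eta'\ge\frac{1-\sigma}2\,(\bar a_\eta-b).
\]
As $(1-\sigma)/2\ge2\beta+\eps$ for large $n$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:gron}
e^{2\beta s}\bar a_\eta(s)\le1+\eps^{-1}\sup_{r\le s}e^{2\beta r}b(r).
\end{equation}
Now apply \eqref{eq:duhamel} with $A=\Pi$, noting that $\|\Pi P_rq_e\|_{2\to2}^2\le2D_\Pi(r)$. Splitting the integral into unit intervals and using \eqref{eq:interp}, we obtain
\[
e^{2\beta s}b(s)\le1+C\sum_{j=0}^{\lfloor s\rfloor}m^{1-(s-j)/t}\,e^{2\beta j}\bar a(j).
\]
Let $A(s)=\sup_{r\le s}e^{2\beta r}\bar a(r)$. In the sum, the power of $m$ is at most $\sqrt m$ unless $s-j>t/2$, and in that case $j<t/2<s$. Together with \eqref{eq:gron}, this yields
\[
A(t/2)\le C_\eps\big(1+(t+1)\sqrt m\,A(t/2)\big),\qquad
A(t)\le C_\eps\big(1+(t+1)\sqrt m\,A(t)+(t+1)A(t/2)\big).
\]
Since $(t+1)\sqrt m\to0$, we conclude that $A(t)\le C_\eps(t+1)$.
\end{proof}

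\subsection{Higher moments}

We now let the clocks act on a function $Z_s$ from $V$ to a Euclidean space: a ring replaces the values at the two endpoints by their mean. Write $|Z|$ for the pointwise Euclidean norm, and
\[
X_\theta(s)=|Z_s|_\theta^\theta=\sum_y|Z_s(y)|^\theta .
\]
For $\theta\ge1$ this is pathwise non-increasing. Let $\cL$ be the generator of $Z$. The next lemma says that $e^{\varphi(\theta)s}X_\theta(s)$ is approximately a martingale, as it is exactly for a pure fragmentation.

\begin{lemma}\label{le:drift}
Fix $\theta\in(2,4]$ and $\eps>0$. For large $n$,
\[
\big|\cL X_\theta+\varphi(\theta)X_\theta\big|\le\eps X_\theta+C_\eps\,m^{\theta/2-1}X_2^{\theta/2}.
\]
\end{lemma}

\begin{proof}
Since $Q$ is stochastic,
\[
\cL X_\theta+\varphi(\theta)X_\theta=2^{1-\theta}\sum_{xy\in E}c_{xy}\big(|Z(x)+Z(y)|^\theta-|Z(x)|^\theta-|Z(y)|^\theta\big).
\]
For vectors with $|w|\le|z|$,
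\[
\big||z+w|^\theta-|z|^\theta-|w|^\theta\big|\le C|z|^{\theta-1}|w|\le\frac\eps2|z|^\theta+C_\eps|z|^{\theta/2}|w|^{\theta/2}.
\]
Sum over the edges, apply \eqref{eq:RT} to $f=|Z|^{\theta/2}$ with $p=4/\theta$, and recall that $\sigma\to0$.
\end{proof}

\begin{lemma}\label{le:moments}
Let $\alpha=10^{-3}$, $t\le2.04\log N$ and $\theta\in[2.4,\theta_*]$. Suppose that $Z_0$ is deterministic and that $\E X_2(s)\preceq e^{-s/2}$ for $s\le t$. For every sufficiently small fixed $\eps>0$, with high probability the following hold for all $s\le t$:
\begin{align}
X_2(s)&\le N^\eps e^{-s/2},\label{eq:X2}\\
X_\theta(s)&\le N^\eps\big(X_\theta(0)+N^{-\alpha}\big)e^{-\varphi(\theta)s}.\label{eq:Xtheta}
\end{align}
Moreover, \eqref{eq:X2} implies
\begin{equation}\label{eq:source}
m^{\theta/2-1}X_2(s)^{\theta/2}\le N^{-\alpha}e^{-\varphi(\theta)s}.
\end{equation}
\end{lemma}

\begin{proof}
Markov's inequality at integer times, a union bound and monotonicity give \eqref{eq:X2}. Next, $m^{1/2-1/\theta}\le N^{-1/48}$, and $e^{-s/4}\le N^{0.0204}e^{-\gamma s}$ because $\gamma<0.26$. Since $2.4\,(1/48-0.0204)>\alpha$ and $\theta\gamma\ge\varphi(\theta)$, we obtain \eqref{eq:source}.

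Let $\tau$ be the first time at which \eqref{eq:X2} fails. Lemma~\ref{le:drift}, used with $\eps/10$, and \eqref{eq:source} give
\[
\E\big[X_\theta(s)\ind_{s<\tau}\big]\le\big(X_\theta(0)+C_\eps sN^{-\alpha}\big)e^{-(\varphi(\theta)-\eps/10)s},\qquad s\le t .
\]
Now \eqref{eq:Xtheta} follows in the same way as \eqref{eq:X2}.
\end{proof}

\subsection{Proof of Theorem \ref{th:avgB}}

As $\log N\asymp\log n$, we may prove the statement with $N$ in place of $n$. The hypothesis $t_k\le\tfr$ gives $D(\tfr)\le1/N\le e^{-\tfr/2}$. Hence Lemma~\ref{le:l2} applies with $\beta=1/4$. Since $\tfr\le2\log N$, Lemma~\ref{le:moments} applies to $Z_s=v_s$ on $[0,\tfr]$, for any initial condition. The upper bound follows from \eqref{eq:Xtheta} with $\theta=\theta_*$, because $X_{\theta_*}(0)\le1$ and $\varphi(\theta_*)=\gamma\theta_*$.

For the lower bound, we show that a moment of order slightly below $\theta_*$ decays no faster than its drift predicts. Choose $2.4\le\theta_1<\theta<\theta_*$ with $\varphi'(\theta_1)\le\gamma+\eps/4$. Let $\eta$ be uniform on a set of
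\[
M=\big\lceil N^{\min\{\eps,\alpha\}/4}\big\rceil
\]
sites. Then $X_p(0)=(1+o(1))M^{1-p}\ge N^{-\alpha/2}$ for $p\in[2.4,\theta_*]$. Let $\eps'>0$ be small in terms of all these parameters, and set
\[
b(s)=\tfrac12M^{1-\theta}e^{-(\varphi(\theta)+3\eps')s}.
\]
Let $\tau$ be the first time at which $X_\theta<b$, or at which \eqref{eq:X2} or the bound \eqref{eq:Xtheta} for $X_{\theta_*}$ fails, both taken with parameter $\eps'$.

Up to time $\tau\wedge t$, a ring lowers $X_\theta$ by at most
\[
2|v_{s-}|_\infty^\theta\le2X_{\theta_*}(s-)^{\theta/\theta_*}\le CN^{\eps'}M^{\theta/\theta_*-\theta}e^{-\theta\gamma s}.
\]
Its relative jumps are therefore at most $CN^{7\eps'}M^{\theta/\theta_*-1}\le N^{-c}$. Also $N^{-\alpha}e^{-\varphi(\theta)s}=o(b(s))$, so Lemma~\ref{le:drift} and \eqref{eq:source} give $-\cL X_\theta\le(\varphi(\theta)+2\eps')X_\theta$ before $\tau$. Consider the sum of the relative jumps,
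\[
Y_s=\sum_{r\le s\wedge\tau}\frac{X_\theta(r-)-X_\theta(r)}{X_\theta(r-)} .
\]
Its compensator is at most $(\varphi(\theta)+2\eps')(s\wedge\tau)$, and the associated martingale has variance $O(tN^{-c})=o(1)$. By Doob's inequality, with high probability and for all $s\le t$,
\[
\log\frac{X_\theta(s\wedge\tau)}{X_\theta(0)}\ge-(1+2N^{-c})Y_s\ge-(\varphi(\theta)+2\eps')(s\wedge\tau)-o(1).
\]
On this event the barrier $b$ is not crossed up to time $\tau\wedge t$. By Lemma~\ref{le:moments}, it follows that with high probability $\tau>t$, and so $X_\theta(t)\ge b(t)$.

Finally, use \eqref{eq:Xtheta} for $\theta_1$ and the concavity of $\varphi$. With high probability,
\[
|v_t|_\infty^{\theta-\theta_1}\ge\frac{X_\theta(t)}{X_{\theta_1}(t)}\ge N^{-8\eps'}\Big(M^{-1}e^{-\varphi'(\theta_1)t}\Big)^{\theta-\theta_1}.
\]
For small $\eps'$ this gives $|v_t|_\infty\ge N^{-\eps}e^{-\gamma t}$.\qed

\section{Proofs from Section \ref{sec:res-bin}}\label{sec:proof-bin}

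\subsection{Proof of Theorem \ref{th:A}}

We use the notation of Section~\ref{sec:renewal}, with $\trel=1$. The constants $C$ do not depend on $s$. By \eqref{eq:L2bound}, Theorem~\ref{th:avgA} and \eqref{eq:H}, for large $n$,
\[
\dtv(t_k+s)\le C\sqrt{kH(t_k+s)}\le Ce^{-s}.
\]

For the lower bound, let $t=t_k-s-1$ and let $x$ attain the maximum in $H(t+1)$. We apply Lemma~\ref{le:linear} with $\eta=p_1(x,\cdot)$ and $f=g=h_{t+1}^x-1$. By \eqref{eq:FH} and \eqref{eq:H},
\[
w:=\|f\|_2^2=H(t+1)=F(t+1)\ge e^{2s}/k .
\]
By \eqref{eq:H} and \eqref{eq:slope},
\begin{equation}\label{eq:supf}
\|P_rf\|_\infty^2=\|P_{r+1}(h_t^x-1)\|_\infty^2\le H(r+1)H(t)\le CF(r+1)\,w,\qquad r\ge0 .
\end{equation}
In particular, $\|g\|_\infty\le C\sqrt{Kw}\le C\sqrt{kw}$.

Next, $a_\eta(r)\le CF(r+1)$ for $0\le r\le t$. For $r+1\ge s_0$ this follows from \eqref{eq:jensen} and Proposition~\ref{pr:renewal}, and otherwise from $a_\eta(0)\le K$. Split the integral in \eqref{eq:var} into unit intervals. By \eqref{eq:supf}, \eqref{eq:slope} and the log-convexity of $F$,
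\[
\Var_\eta\langle f,u_t\rangle_\pi\le C\pi_*w\sum_{j=0}^{\lfloor t\rfloor}F(j+1)F(t-j+1)\le C\pi_*(t+1)K\,w^2=o(w^2),
\]
where the last step uses \eqref{eq:A}. Lemma~\ref{le:linear} now gives
\[
1-\dtv(t_k-s-1)\le o(1)+\frac{C(1+\sqrt{kw})}{kw}\le o(1)+Ce^{-s}.
\]
Shifting $s$ by one and enlarging $C$ completes the proof.\qed

\subsection{Upper bound in high dimension}\label{sec:upper}

From now on Assumption~\ref{ass:B} is in force, and we use the notation of Section~\ref{sec:second}. In this subsection and the next we also assume that $\trel\le\log^2n$. Then $T=O(\log^3n)$ by \eqref{eq:H}.

\begin{proposition}\label{pr:upper}
For each $\delta\in(0,0.04)$, we have $\dtv((1+\delta)T)\to0$.
\end{proposition}

\begin{proof}
Let $t=(1+\delta)T$, and define $\beta$ by
\[
e^{-2\beta t}=N^{-1-\delta/2}.
\]
Since $T\ge\tfr$, we have $\beta\le\gamma<0.26$. Since $T\ge t_k$, \eqref{eq:H} gives $D(t)\le N^{-1}k^{-\delta}\le e^{-2\beta t}$. If $\beta\le1/4$, then $k\,a(t)=N\bar a(t)\preceq N^{-\delta/2}$ by Lemma~\ref{le:l2}, and \eqref{eq:L2bound} concludes the proof. Passing to a subsequence, we may thus assume that $\beta>1/4$. Then, using Lemma~\ref{le:l2} with exponent $1/4$,
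\begin{equation}\label{eq:caseII}
\log N\le t\le2.04\log N,\qquad m\le e^{-0.12t},\qquad \bar a(s)\preceq e^{-s/2}\quad(s\le t).
\end{equation}

Fix the initial positions $x_1,\dots,x_k$; all estimates below are uniform in them. Let $v^j_s$ be the centered Averaging process started from $\delta_{x_j}$, and collect these processes into
\[
Z_s(y)=k^{-1/2}\big(v_s^1(y),\dots,v_s^k(y)\big)\in\R^k .
\]
Then $|Z_0|_2\le1$ and $\E|Z_s|_2^2\le\bar a(s)$. The overlap in \eqref{eq:overlap} is $\mathcal O=N\langle Z_t,Z_t'\rangle$.

\emph{Step 1: the good event.} Put $s_1=0.9\,t$ and $\eps=\delta/100$. By Lemma~\ref{le:moments} and $|\cdot|_4\le|\cdot|_{\theta_*}$, the event $\cG_0$ that
\begin{equation}\label{eq:good}
|Z_s|_2\le N^\eps e^{-s/4},\qquad|Z_s|_4\le N^\eps e^{-\beta s}
\end{equation}
for all $s\in[s_1,t]$ has high probability. Let $W=P_{t-s_1}Z_{s_1}$ be the conditional mean of $Z_t$ given the clocks up to time $s_1$. Apply \eqref{eq:duhamel} to each coordinate at time $s_1$, with $A=P_{t-s_1}$. By \eqref{eq:D}, \eqref{eq:interp} and \eqref{eq:caseII},
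\[
\E|W|_2^2\preceq e^{-2\beta t}+\max_{s\le s_1}e^{-s/2}\Big(e^{-(1-\sigma)(t-s)}+m^{s/t}e^{-2\beta(t-s)}\Big)\preceq e^{-2\beta t}.
\]
Here the first term in the maximum is at most $e^{-(0.55-o(1))t}$, and for the second we used $m^{s/t}\le e^{-0.12s}$ and $2\beta<0.52$.

Hence, outside an event of probability $o(1)$, the clocks up to time $s_1$ are such that
\begin{equation}\label{eq:W}
|W|_2\le N^\eps e^{-\beta t}
\end{equation}
and $\cG_0$ has conditional probability $1-o(1)$. We condition on such a history from now on.

\emph{Step 2: an exponential estimate.} Call $U:V\to\R^k$ \emph{admissible} if $|U|_2\le N^\eps e^{-t/4}$ and $|U|_4\le N^\eps e^{-\beta t}$. Thus $W$ is admissible, and so is $Z_t$ on $\cG_0$. For a deterministic admissible $U$, consider the martingale
\[
\mathcal M_s=N\langle P_{t-s}U,Z_s\rangle,\qquad s_1\le s\le t,
\]
stopped when \eqref{eq:good} first fails. It starts from $N\langle U,W\rangle$. Write $r=t-s$, $g=|P_rU|$ and $z=|Z_{s-}|^2$. The jump $J_{xy}$ caused by a ring of $xy$ satisfies
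\[
J_{xy}^2\le N^2\big(g(x)^2+g(y)^2\big)\big(z(x)+z(y)\big).
\]
Therefore
\begin{equation}\label{eq:jumps}
\sum_ec_eJ_e^2\le N^2\langle g^2,(I+Q)z\rangle,\qquad\max_eJ_e^2\le4N^2\max_y\big\langle g^2,|z|_\infty\delta_y\big\rangle .
\end{equation}

We have $g\le\sum_j\rho_jQ^j|U|$, where $(\rho_j)_{j\ge0}$ is the Poisson law of mean $r/2$. For any function $\zeta\ge0$, the triangle inequality in $\ell^2(\zeta)$, Jensen's inequality and \eqref{eq:Qj} give
\[
\langle g^2,\zeta\rangle^{1/2}\le\sum_j\rho_j\big\langle Q^j|U|^2,\zeta\big\rangle^{1/2}
\le e^{-(1-\sqrt\sigma)r/2}\,|U|_4\,|\zeta|_2^{1/2}+\sqrt m\,|U|_2\,|\zeta|_1^{1/2}.
\]
Both choices of $\zeta$ in \eqref{eq:jumps} satisfy $|\zeta|_2\le2|Z_{s-}|_4^2$ and $|\zeta|_1\le2|Z_{s-}|_2^2$. By \eqref{eq:good}, \eqref{eq:caseII} and $r\le t/10$, the square roots of both left-hand sides in \eqref{eq:jumps} are at most
\[
CN^{1+2\eps}\Big(e^{-2\beta t+\beta r-(1-\sqrt\sigma)r/2}+e^{-0.06t-t/2+r/4}\Big)\le CN^{1+2\eps}e^{-2\beta t}\le N^{-\delta/4}.
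\]
Since $e^y-1-y\le y^2$ for $|y|\le1$, it follows that
\begin{equation}\label{eq:expM}
\E\big(\mathcal M_t-\mathcal M_{s_1}\big)^2\le tN^{-\delta/2}=o(1),\qquad
\E\,e^{\mathcal M_t-\mathcal M_{s_1}}\le e^{tN^{-\delta/2}}=1+o(1).
\end{equation}

\emph{Step 3: two copies.} First take $U=W$. Then $\mathcal M_{s_1}=N|W|_2^2=o(1)$ by \eqref{eq:W}. By the first bound in \eqref{eq:expM}, there is $\eps_n\to0$ such that
\[
\cG=\cG_0\cap\{N\langle W,Z_t\rangle\le\eps_n\}
\]
has probability $1-o(1)$. Next, let $Z'$ be an independent continuation from time $s_1$. Condition on a realization of it in $\cG'$, and take $U=Z_t'$. Then $\mathcal M_{s_1}\le\eps_n$, and $\mathcal M_t=\mathcal O$ on $\cG$. The second bound in \eqref{eq:expM} gives
\[
\E\big[\ind_\cG\ind_{\cG'}e^{\mathcal O}\big]\le1+o(1).
\]
By Lemma~\ref{le:second}, the conditional law of the particles at time $t$ is within $o(1)$ of equilibrium. Averaging over the clocks up to time $s_1$ completes the proof.
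\end{proof}

\subsection{Lower bounds in high dimension}\label{sec:lower}

\begin{proposition}[The one-particle profile]\label{pr:lower1}
If $t_k\ge\tfr$, then $\dtv((1-2\delta)t_k)\to1$ for each $\delta\in(0,0.02)$.
\end{proposition}

\begin{proof}
Let $\rho=\delta t_k$, $t'=t_k-\rho$ and $t=t'-\rho$. Choose $x$ attaining the maximum in $D(t')$, and set
\[
\eta=p_\rho(x,\cdot),\qquad g=P_t(\eta-\pi)=P_{t'}\delta_x-\pi,\qquad f=\Pi g .
\]
Define $\beta$ by $|g|_2^2=D(t')=e^{-2\beta t'}$. By \eqref{eq:H}, $|g|_2^2\ge k^\delta/N$. Hence $2\beta t'\le\log N$ and $\beta\le\gamma/(1-\delta)<0.27$. It follows that, for large $n$,
\[
\langle f,g\rangle=|f|_2^2\ge|g|_2^2-e^{-(1-\sigma)t'}\ge\tfrac12|g|_2^2 .
\]
Written for the counting measure, and with $|g|_\infty\le|g|_2$, Lemma~\ref{le:linear} gives
\[
1-\dtv(t)\le C\Big(\frac{\Var_\eta\langle f,v_t\rangle}{|g|_2^4}+\frac1{N|g|_2^2}+\frac1{k|g|_2}\Big).
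\]
The last two terms are $O(k^{-\delta/2})$, since $k\ge\sqrt N$.

To bound the variance we use \eqref{eq:var}. For $0\le s\le t$, put $r=s+\rho$, so that $t-s=t'-r$. By Cauchy--Schwarz and \eqref{eq:interp},
\[
|P_{t-s}f|_\infty^2\le D_\Pi(t'-r)\,|g|_2^2\le m^{r/t'}e^{2\beta r}|g|_2^4 .
\]
By \eqref{eq:jensen} and Lemma~\ref{le:l2}, $\bar a_\eta(s)\le\bar a(r)\preceq e^{-2\min\{\beta,1/4\}r}$. Splitting the integral into unit intervals, we obtain
\[
\frac{\Var_\eta\langle f,v_t\rangle}{|g|_2^4}\preceq\max_{\rho\le r\le t'}m^{r/t'}e^{2(\beta-1/4)_+r}\le m^{\delta/2}.
\]
The last inequality is clear if $\beta\le1/4$. If $\beta>1/4$, then $t'\le2\log N$, so that $e^{2(\beta-1/4)}\le e^{1/16}\le m^{-1/(2t')}$.
\end{proof}

\begin{proposition}[The largest fragment]\label{pr:lower2}
If $t_k\le\tfr$, then $\dtv((1-\delta)\tfr)\to1$ for each $\delta\in(0,1)$.
\end{proposition}

\begin{proof}
Let $t=(1-\delta)\tfr$, so that $e^{-\gamma t}=N^{-1/2+\delta/2}$. Put $\Delta=N^{\delta/4}\sqrt{k/n}$ and
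\[
\mathcal A=\Big\{\xi:\ \max_y|\xi(y)-k/n|\ge\Delta/2\Big\}.
\]
Since $k\ge n$, Bernstein's inequality and a union bound give $\mu_{k,\pi}(\mathcal A)\le2n\exp(-cN^{\delta/4})\to0$.

By Theorem~\ref{th:avgB}, there is $\eta$ such that, with high probability, some site $y$ satisfies $k|v_t(y)|\ge\Delta$. Start the particles independently from $\eta$, and condition on such a realization of the clocks. Then $\xi_t(y)$ is binomial with mean $k/n+kv_t(y)$. By Chebyshev's inequality, the conditional probability that $\xi_t\notin\mathcal A$ is at most
\[
\frac{4\big(k/n+k|v_t(y)|\big)}{(k|v_t(y)|)^2}\le\frac{4k}{n\Delta^2}+\frac4\Delta\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}

It suffices to argue along subsequences. Suppose first that $\trel\ge\log^2n$. By \eqref{eq:D},
\[
H(\eps\trel)/n\le m+e^{-(1-\sigma)\eps\log^2n}=o(1/\log k),
\]
so Assumption~\ref{ass:A} holds. Moreover, $t_k\ge\frac12\trel\log k$, so $T=t_k$ for large $n$ and $\trel=o(T)$. The claim then follows from Theorem~\ref{th:A}. If instead $\trel\le\log^2n$, it follows from Propositions~\ref{pr:upper}, \ref{pr:lower1} and~\ref{pr:lower2} and the monotonicity of $\dtv$.\qed

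\end{document}
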